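# Optimal rates for risk concentration under second order multivariate regular variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Kratz studied the rate at which the Value-at-Risk diversification index of a heavy-tailed vector converges. They assume either that the sum is second order regularly varying, or that the vector is and satisfies further conditions. We find the optimal rate under second order multivariate regular variation alone. In dimension $d$, with tail index $\alpha$, second order index $\rho<0$ and auxiliary function $A$, this rate is $A^{\theta+o(1)}$ with $\theta=1/(d-1+\max(1,\alpha-\rho))$. We also give a necessary and sufficient condition for a limit at the full rate $A$, with an explicit constant, requiring neither a density nor identical marginals. Finally, the full rate is automatic exactly when the tail measure is carried by finitely many rays in the open orthant.

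## 1. Setting and previous results

Let $X\in[0,\infty)^d$, $d\ge2$, have law $P$. Write $|x|=x_1+\dots+x_d$ and $S=|X|$. Fix $\alpha,\tau>0$ and a positive function $A$, regularly varying with index $\rho=-\tau$. Put
$$\gamma=\alpha+\tau,\qquad U(t)=t^{-\alpha}A(t).$$

A *tail measure* has the form $\nu=\alpha r^{-\alpha-1}dr\,\Phi(dw)$ in the coordinates $r=|x|$, $w=x/|x|$, where $\Phi$ is a finite measure on the unit simplex $\Delta$. Put $a=\nu(|x|>1)$ and $a_i=\nu(x_i>1)$. We always assume that all $a_i>0$.

Second order multivariate regular variation [R, DK] is the condition
$$t^\alpha P(X\notin[0,tx])=\nu([0,x]^c)+A(t)\big(H(x)+o(1)\big)\tag{M}$$
as $t\to\infty$, locally uniformly on $(0,\infty]^d\setminus\{(\infty,\dots,\infty)\}$, with $H$ finite. Normalizing by $t^\alpha$ loses no generality when $\rho<0$ (Section 3).

We call a random variable $Y$ *2RV* if, for some $\rho'<0$ and some $A_Y$ of constant sign with $|A_Y|$ regularly varying of index $\rho'$,
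$$\frac{P(Y>tx)/P(Y>t)-x^{-\alpha}}{A_Y(t)}\to x^{-\alpha}\frac{x^{\rho'}-1}{\rho'},\qquad x>0.$$

The diversification index at level $\beta=1-t^{-\alpha}$ and its first order limit are
$$D(t)=\frac{\mathrm{VaR}_\beta(S)}{\sum_i\mathrm{VaR}_\beta(X_i)},\qquad K=\frac{a^{1/\alpha}}{\sum_i a_i^{1/\alpha}}.$$

### Previous results

For iid risks the rate of $D-K$ is known from Degen, Lambrigger and Segers [DLS] and Mao and Hu [MH]. Kortschak [K] and Yang and Zhang [YZ] give second order expansions for dependent sums under regularity assumptions on the dependence. Liu [L] proves transfer theorems for $\alpha=1$ under boundary hypotheses. He also observes that rates for rectangles do not, without boundary control, determine the rate for the sum.

The general results of Das and Kratz [DK], which we cite with the arXiv numbering, assume identical marginals.

- Their Theorem 3.4 gives a rate for $D-K$, assuming that $S$ is 2RV.
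- Their Theorem 4.2 derives that assumption, and the rate $A$, from (M), a nondegeneracy condition, and one of two further hypotheses. Assumption 4.1 is a uniform second order expansion of the joint density. Assumption 4.2 is asymptotic independence together with a marginal condition.

I know of no earlier rate under (M) alone.

### Two corrections

Two statements in [DK] must be corrected before results can be compared.

First, their limits have the form $(D_{1-x/t}-K)/\psi(t)\to C(x^{-\rho/\alpha}-1)$, where $D_\beta$ is the index at level $\beta$ and $|\psi|$ is regularly varying. Setting $x=1$ and then replacing $t$ by $t/x$ forces $C=0$. The correct factor is $x^{-\rho/\alpha}$, as the standard inversion in Lemma 1 shows.

Second, Theorem 4.2 is false under Assumption 4.2. Let $P(R>r)=\frac12(r^{-\alpha}+r^{-\alpha-2})$ for $r\ge1$, and let $X$ be $(R,1)$ or $(1,R)$ according to an independent fair coin. For $x_1,x_2\ge1$,
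$$P(X\notin[0,x])=P(X_1>x_1)+P(X_2>x_2).$$
Their hypotheses therefore hold with $\rho=-2$ and a nondegenerate second order measure on the axes. But $S=R+1$ has second order index $-1$.

## 2. New results

Define $\varepsilon=\varepsilon(t)\in(0,1)$ and $\varepsilon_0=\varepsilon_0(t)>0$ by
$$\varepsilon^d=\int_\varepsilon^1m^{-\alpha}A(tm)\,dm,\qquad \varepsilon_0^{1+\alpha}=A(t\varepsilon_0).\tag{1}$$
Here $A$ is replaced by a smooth nonincreasing equivalent, as in Section 3.

**Theorem A (optimal rates).** Assume (M).

1. We have $D(t)-K=O(\varepsilon(t))$, and $\varepsilon=A^{\theta+o(1)}$ with
$$\theta=\frac1{d-1+\max(1,\gamma)}.$$
This is optimal. For all $d,\alpha,A$ and every positive $\omega(t)\to0$, there is an exchangeable $X$ satisfying (M) with $\limsup|D-K|/(\omega\varepsilon)=\infty$.
2. If $\nu$ is carried by the axes, then $D-K=O(\varepsilon_0)$, and $\varepsilon_0=A^{1/(1+\gamma)+o(1)}$. For every such $\nu$ and every positive $\omega\to0$, some $X$ satisfying (M) has $\limsup|D-K|/(\omega\varepsilon_0)=\infty$.
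3. If $S$ is 2RV, then $D-K=O(A^{\theta'})$ for every $0<\theta'<1/\max(1,\gamma)$. The exponent $1/\max(1,\gamma)$ cannot be increased.

All the extremal examples have $H\ne0$ and 2RV marginals.

For $A(t)\sim t^{-\tau}$, the rate in part 1 is
$$\varepsilon(t)\asymp\begin{cases}t^{-\tau/d},&\gamma<1,\\ (t^{-\tau}\log t)^{1/d},&\gamma=1,\\ t^{-\tau/(d-1+\gamma)},&\gamma>1.\end{cases}$$

We next determine when there is a limit at the full rate $A$. For nonempty $I\subset\{1,\dots,d\}$, let $W_I$ be uniform on the unit simplex of $[0,\infty)^I$ and independent of $X$. With vector inequalities read coordinatewise, put
$$J_k(t)=\sum_{\#I=k}P(X_I>tW_I).$$
Consider the finitely many one-dimensional expansions
$$\begin{aligned}P(X_i>t)&=a_it^{-\alpha}+(b_i+o(1))U(t),&&1\le i\le d,\quad a_i>0,\\ J_k(t)&=u_kt^{-\alpha}+(v_k+o(1))U(t),&&1\le k\le d.\end{aligned}\tag{J}$$
Under (J), define
$$a=\sum_{k=1}^d\binom{\alpha-1}{k-1}u_k,\qquad b=\sum_{k=1}^d\binom{\gamma-1}{k-1}v_k,\qquad p_i=\frac{a_i^{1/\alpha}}{\sum_l a_l^{1/\alpha}}.$$
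We will see that $a>0$, and that $a=\nu(|x|>1)$ when (M) also holds. Put $Z(t)=P(S>t)-at^{-\alpha}$, and under (M) put $\sigma=P-\nu$.

**Theorem B (exact rate).** Under (J), the following are equivalent.

1. $(D(t)-K)/A(t)$ has a finite limit.
2. We have
$$\frac{D(t)-K}{A(t)}\to\Lambda:=\frac K\alpha\Big(b\,a^{-\gamma/\alpha}-\sum_ip_ib_ia_i^{-\gamma/\alpha}\Big).$$
3. $P(S>t)=at^{-\alpha}+(b+o(1))U(t)$. In particular, $S$ is 2RV with index $\rho$ if $b\neq0$.
4. For some sign $\varsigma\in\{-1,1\}$ and every $\eta>0$, there is $\lambda>1$ such that
$$\varsigma\,\big(Z(t)-Z(xt)\big)\ge-\eta U(t)\qquad(1\le x\le\lambda,\ t\text{ large}).\tag{T}$$

Each of the following hypotheses implies both (J) and statements 1–4.

- **(a)** (M) holds, and outside a bounded set either $P\ge\nu-\kappa$ or $P\le\nu+\kappa$. Here $\kappa$ is a finite measure for which $\kappa(|x|>t)/U(t)$ has a finite limit.
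- **(b)** (M) holds, and $\Phi$ has finite support contained in $(0,\infty)^d$.
- **(c)** $S$ is 2RV, and either (J) holds, or (M) holds with $\gamma<1$.
- **(d)** (J) holds with $u_k=0$ for $k\ge2$. For each $i$, a version of $G_s(y)=P(S-X_i>y\mid X_i=s)$ satisfies $\int_0^tG_t(y)\,dy=O(tA(t))$. Moreover, for every $\eta>0$ there is $\delta>0$ such that $|G_s-G_t|\le\eta G_t$ for large $t$ and $|s-t|\le\delta t$.

In the cases based on (M), the coefficients are $v_k=\sum_{\#I=k}E\,\overline H_I(W_I)$, where
$$\overline H_I(y)=\sum_{\emptyset\ne L\subset I}(-1)^{\#L-1}H(y_L,\infty).$$
Here $(y_L,\infty)$ has coordinates $y_i$ for $i\in L$ and $\infty$ otherwise.

**Theorem C (when the full rate is automatic).** Fix $\nu$ and $A$. The following are equivalent.

1. $D-K=O(A)$ for every $X$ satisfying (M) with this $\nu$ and $A$.
2. $(D-K)/A$ has a finite limit for every such $X$.
3. $\Phi$ has finite support contained in $(0,\infty)^d$.

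### Comparison with [DK], and two checks

Hypothesis (a) is weaker than their Assumption 4.1. That assumption gives
$$\frac{f(tw)}{t^{-d}P(X_1>t)}=\ell(w)+O(A(t))$$
uniformly on the unit sphere. Here $f$ is the density of $X$, and $\ell$ is homogeneous of degree $-\alpha-d$ and bounded on the sphere. Hence $|f(x)-a_1\ell(x)|\le C|x|^{-d}U(|x|)$ for large $|x|$. By Karamata's theorem, the right side is the density of an admissible $\kappa$.

Thus a one-sided inequality between measures replaces their density expansion, and identical marginals and nondegeneracy are no longer needed. Hypothesis (d) is a valid substitute for their Assumption 4.2.

The same formula for $\Lambda$ covers tail dependence and independence. Take $A(t)=1/t$.

- Let $P(X_1>x_1,X_2>x_2)=(1+x_1+x_2)^{-\alpha}$. Then $P\le\nu$, so (a) applies. We get $a=\alpha+1$, $b=-\alpha(\alpha+2)$ and $\Lambda=K\big(1-(\alpha+2)(\alpha+1)^{-1-1/\alpha}\big)$.
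- For iid standard Pareto risks with $\alpha>1$ and mean $\mu$, (d) applies. Here $v_2=d(d-1)\mu$ and all other $v_k$ vanish. So $\Lambda=(d-1)\mu/d$, in agreement with [DLS].

The case $\rho=0$, which the concentration formulas of [DK] also exclude, is not treated here.

## 3. Preliminaries

We use the uniform convergence theorem, Potter's bounds and the smooth variation theorem [BGT, Theorems 1.5.2, 1.5.6, 1.8.2]. The positive constants $c,C$ may change from line to line.

**Normalization.** In [DK], the factor $t^\alpha$ in (M) is replaced by the inverse of their scaling function. Write this inverse as $t^\alpha/L(t)$, with $L$ slowly varying. Comparing the expansions at $(2t,x)$ and $(t,2x)$ gives
$$\log L(2t)-\log L(t)=(k+o(1))A(t)$$
for some constant $k$. Sum this along $t,2t,4t,\dots$. The limit $L_\infty=\lim_nL(2^nt)$ exists in $(0,\infty)$, and by slow variation it does not depend on $t$. We obtain
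$$L(t)=L_\infty\Big(1-\frac{k+o(1)}{1-2^{-\tau}}A(t)\Big).$$
This gives (M), after rescaling $\nu$ and $H$ and adding a multiple of $\nu([0,x]^c)$ to $H$.

The same summation applies to $L(t)=t^\alpha P(Y>t)$ when $Y$ is 2RV, and then $k\neq0$. It gives the following standard fact.

> **(F)** If $Y$ is 2RV, then for some $a'>0$ the function $P(Y>t)-a't^{-\alpha}$ is $o(t^{-\alpha})$, eventually has constant sign, and is regularly varying in absolute value.

Replacing $A$ by an equivalent function, we assume that it is $C^1$ on $(0,\infty)$, is constant near $0$, and satisfies $-C\le tA'(t)/A(t)\le0$. Then $U$ is decreasing and $U(s/2)\le CU(s)$ for all $s>0$. For each $\gamma'>\gamma$, Potter's bounds give
$$U(tm)\le CU(t)m^{-\gamma'}\qquad(t\ge1,\ 0<m\le2).\tag{2}$$

Under (M),
$$|\sigma([0,z]^c)|\le CU(\min z),\qquad |\sigma(x_I>y)|\le CU(\min y)\tag{3}$$
for all $z$ in the domain of (M) and all $y\in(0,\infty)^I$. For large $\min z$, the first bound follows from compactness of $\{\min x=1\}$ in that domain. For bounded $\min z$, it follows from $P\le1$ and $\nu([0,z]^c)\le C(\min z)^{-\alpha}$. The second bound follows by inclusion–exclusion, which also gives
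$$\sigma(x_I>ty)/U(t)\to\overline H_I(y).\tag{4}$$
In particular, (M) implies the marginal expansions in (J).

**Gauges.** Call a positive function $r(t)\to0$ a *gauge* if $\log r(t)$ is a Lipschitz function of $\log t$ for large $t$.

Every positive $\omega\to0$ is eventually dominated by a gauge. Indeed, choose $T_{n+1}\ge2T_n$ with $\omega\le2^{-n-1}$ on $[T_n,\infty)$. Assign the value $2^{-n}$ at $T_n$ and interpolate linearly on the log–log scale.

**Lemma 1 (inversion).** Let $q>0$, and write
$$P(Y>s)=(q/s)^\alpha(1+e(s)),\qquad \mathrm{VaR}_{1-t^{-\alpha}}(Y)=qt(1+\xi(t)).$$
For any gauge $r$, the functions $\alpha\xi(t)/r(qt)$ and $e(s)/r(s)$ have the same upper limit and the same lower limit.

*Proof.* Fix $z\in\mathbb R$ and put $s=qt(1+zr(qt))$. For large $t$, the inequality $\xi(t)\le zr(qt)$ is equivalent to $P(Y>s)\le t^{-\alpha}$, and hence to
$$e(s)\le(1+zr(qt))^\alpha-1=(\alpha z+o(1))\,r(s).$$
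The function $s$ is continuous in $t$ and asymptotic to $qt$, so it takes all large values. Applying this equivalence and its negation for every $z$ proves the claim. ∎

Apply the lemma to $S$ and to each $X_i$. We have
$$D/K=\frac{1+\xi_S}{1+\sum_ip_i\xi_i},\qquad \xi_i(t)=\big(\alpha^{-1}b_ia_i^{-\gamma/\alpha}+o(1)\big)A(t).\tag{5}$$
Consequently, for every gauge $r$ with $A=O(r)$,
$$D-K=O(r)\iff t^\alpha Z(t)=O(r(t)).\tag{6}$$

**Lemma 2.** The equations (1) define gauges $\varepsilon$ and $\varepsilon_0$ with the exponents stated in Theorem A. Moreover, $A=o(\varepsilon)$ and $A=o(\varepsilon_0)$.

*Proof.* In each equation the left side is increasing in the unknown and the right side is nonincreasing. Comparing endpoint values gives a unique solution, and it tends to $0$ because $A\to0$.

For $\lambda\ge1$ we have $\lambda^{-C}A(s)\le A(\lambda s)\le A(s)$. This gives first $\varepsilon(\lambda t)\le\varepsilon(t)$, and then $\varepsilon(\lambda t)^d\ge\lambda^{-C}\varepsilon(t)^d$. The same argument applies to $\varepsilon_0$, so both are gauges. Eventually $\varepsilon^d\ge A(t)/2$ and $\varepsilon_0^{1+\alpha}\ge A(t)$, which gives the last assertion.

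Both solutions are eventually at least $1/t$. Otherwise we would have, for arbitrarily large $t$,
$$t^{-d}\ge\int_{1/t}^{2/t}m^{-\alpha}A(tm)\,dm=ct^{\alpha-1}\qquad\text{or}\qquad t^{-1-\alpha}\ge A(1),$$
and both are impossible. Since $A(s)=s^{-\tau}t^{o(1)}$ uniformly for $1\le s\le t$, it follows that
$$\varepsilon^d=t^{-\tau+o(1)}\varepsilon^{1-\max(1,\gamma)},\qquad\varepsilon_0^{1+\gamma}=t^{-\tau+o(1)}.\qquad∎$$

The next identity is a form of the multivariate integration by parts formula associated with Hoeffding and Zaremba.

**Lemma 3.** For $\varphi\in C_c^\infty(0,\infty)$ and $\mu\in\{P,\nu,\sigma\}$,
$$\int\varphi(r)\,\mu(|x|>tr)\,dr=\sum_{I\ne\emptyset}\int_{(0,\infty)^I}\varphi^{(\#I-1)}(|y|)\,\mu(x_I>ty)\,dy.$$

*Proof.* Let $f(u)=\int_0^u\varphi$, and let $T_h$ denote translation by $h$. Expanding $f(|x|)=\prod_i\big(1+(T_{x_i}-1)\big)f(0)$ gives
$$f(|x|)=\sum_{I\neq\emptyset}\int_{(0,\infty)^I} f^{(\#I)}(|y|)\,1\{x_I>y\}\,dy.$$
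Replace $x$ by $x/t$ and integrate against $\mu$. Fubini's theorem applies because $|y|$ is confined to a compact subset of $(0,\infty)$. ∎

## 4. The upper bounds in Theorem A

By (6), it suffices to bound $t^\alpha Z(t)$.

**Part 1.** We approximate the half-space by staircases, as in the classical comparison of isotropic and box discrepancy [KN, Chapter 2, §1]. The difference here is that the orthant errors (3) grow near the coordinate faces.

Let $n=\lfloor1/\varepsilon\rfloor$ and $h=t/n$. Put $Q_1=[0,h]$ and $Q_j=((j-1)h,jh]$ for $j\ge2$. For $N\in\{n,n+d\}$, let $E_N$ be the union of the cells $\prod_iQ_{k_i}$ with $|k|>N$. Then
$$\{|x|>Nh\}\subset E_N\subset\{|x|>(N-d)h\}.$$
Thus $E_{n+d}\subset\{|x|>t\}\subset E_n$, and $\nu(E_N)=at^{-\alpha}(1+O(\varepsilon))$. It remains to show that $\sigma(E_N)=O(t^{-\alpha}\varepsilon)$.

The complement of $E_N$ is the disjoint union of the columns
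$$Q_{k_1}\times\dots\times Q_{k_{d-1}}\times[0,k_dh],\qquad k_i\ge1,\quad |k|=N.$$
The indicator of each column is a signed sum of at most $2^{d-1}$ indicators of sets $[0,z]$ with $\min z\ge h\min k/2$. Evaluation at the origin shows that the signs, taken over all columns, add up to $1$. So $1_{E_N}$ is the same signed sum of the indicators of the sets $[0,z]^c$.

At most $dN^{d-2}$ of the indices $k$ have $\min k=j$. Using (3), the bound $U(jh/2)\le Ch^{-1}\int_{jh}^{(j+1)h}U$, and (1), we get for large $t$
$$\begin{aligned}|\sigma(E_N)|&\le Cn^{d-2}\sum_{1\le j\le N/d}U(jh/2)\le Cn^{d-2}h^{-1}\int_h^tU(s)\,ds\\&=Cn^{d-1}t^{-\alpha}\int_{1/n}^1m^{-\alpha}A(tm)\,dm\le Ct^{-\alpha}\varepsilon.\end{aligned}$$

**Part 2.** Let $h=t\varepsilon_0$, so that $U(h)=t^{-\alpha}\varepsilon_0$. We have
$$P(\max X>t)\le P(S>t)\le P(\max X>t-dh)+\sum_{i<j}P(X_i>h,X_j>h).$$
Since $\nu$ is carried by the axes, (3) gives $P(\max X>s)=as^{-\alpha}+O(U(s))$ and $P(X_i>h,X_j>h)=O(U(h))$. Hence $Z(t)=O(t^{-\alpha}\varepsilon_0)$.

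**Part 3.** Choose $\gamma'>\gamma$ with $\gamma'\theta'<1$. For $1\le|y|\le2$, the quantity $|\sigma(x_I>ty)|$ is at most $Ct^{-\alpha}$, and also at most $CU(t\min y)$. Taking a weighted geometric mean and using (2) gives
$$|\sigma(x_I>ty)|\le Ct^{-\alpha}A(t)^{\theta'}(\min y)^{-\gamma'\theta'}.$$
The last factor is integrable over this region. For a smooth probability density $\varphi$ supported in $[1,2]$, Lemma 3 yields
$$\int\varphi(r)Z(tr)\,dr=O\big(t^{-\alpha}A(t)^{\theta'}\big).$$
By (F), where $a'=a$ by part 1, the left side is asymptotic to a positive multiple of $Z(t)$. ∎

## 5. Proof of Theorem B

### The equivalences

In polar coordinates, Lemma 3 for $\mu=P$ reads
$$\int\varphi(r)P(S>tr)\,dr=\sum_{k=1}^d\int\varphi^{(k-1)}(r)\frac{r^{k-1}}{(k-1)!}J_k(tr)\,dr.$$
Integration by parts gives, for every real $s$,
$$\int\varphi^{(k-1)}(r)\frac{r^{k-1-s}}{(k-1)!}\,dr=\binom{s-1}{k-1}\int\varphi(r)r^{-s}\,dr.$$
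Insert (J) and use this formula with $s=\alpha$ and $s=\gamma$. We obtain
$$\int\varphi(r)\frac{Z(tr)}{U(t)}\,dr\to b\int\varphi(r)r^{-\gamma}\,dr.\tag{7}$$
Since $S\ge X_1$, this implies $a\ge a_1>0$. Under (M), comparison with Section 4 gives $a=\nu(|x|>1)$.

By Lemma 1 and (5), statement 1 holds exactly when $Z/U$ has a finite limit. By (7), that limit must be $b$, and (5) then gives the value $\Lambda$. So statements 1, 2 and 3 are equivalent. Statement 3 implies 4 by the uniform convergence theorem.

Now assume 4. We may take $\varsigma=1$, replacing $(Z,b)$ by $(-Z,-b)$ otherwise. Given $\eta$, take $\lambda$ as in (T); any smaller $\lambda>1$ also works. For smooth probability densities $\varphi_+$ and $\varphi_-$ supported in $(1,\lambda)$ and $(1/\lambda,1)$ respectively, (T) gives
$$\int\varphi_+(r)Z(tr)\,dr-\eta U(t)\le Z(t)\le\int\varphi_-(r)Z(tr)\,dr+\eta U(t/\lambda).$$
Divide by $U(t)$ and use (7). Letting $t\to\infty$, then $\lambda\downarrow1$, then $\eta\downarrow0$ proves statement 3. This last step is the classical slow-decrease Tauberian argument [BGT, §1.7].

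### The sufficient conditions

Under (M), dominated convergence in (4) gives (J) with the stated $v_k$, provided that $|\sigma(x_I>tw)|/U(t)$ has an integrable majorant on each simplex. Note also that
$$Z(t)-Z(xt)=\sigma(t<|y|\le xt).$$

**(a)** Outside a bounded set we have $\varsigma\sigma\ge-\kappa$ for one sign $\varsigma$. The total variation there satisfies $|\sigma|\le\varsigma\sigma+2\kappa$.

For $w$ in the simplex, $\{x_I>tw\}\subset\{\max x>t/d\}$. By (3), the latter set has $|\sigma|$-measure $O(U(t))$. This proves (J).

Let $\kappa_0=\lim\kappa(|y|>t)/U(t)$. For $1\le x\le\lambda$,
$$\varsigma(Z(t)-Z(xt))\ge-\kappa(t<|y|\le\lambda t)=-\big(\kappa_0(1-\lambda^{-\gamma})+o(1)\big)U(t).$$
This proves (T).

**(b)** Let $w^1,\dots,w^n$ be the atoms of $\Phi$, and put $\delta=d^{-1}\min_{l,i}w^l_i$. The set
$$N=\{\max x>1/d,\ \min x\le\delta\}$$
is $\nu$-null. Its indicator is a finite linear combination of indicators of sets $[0,z]^c$, so $P(tN)=O(U(t))$ by (3).

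For $w$ in the simplex, the sets $\{x_I>w\}$ and $\{x_I>w\vee\delta\}$ differ by a subset of $N$. Hence $|\sigma(x_I>tw)|\le CU(\delta t)+P(tN)=O(U(t))$ uniformly in $w$. This proves (J).

For $x>1$ close to $1$, the boxes $B_l=\prod_i(w_i^l,xw_i^l]$ are disjoint. They lie in $\{1<|y|\le x\}$ and carry all of its $\nu$-mass. Therefore
$$Z(t)-Z(xt)\ge\sum_l\sigma(tB_l).$$
Uniformly for $x$ near $1$, the ratio $\sigma(tB_l)/U(t)$ converges to an alternating sum of the values of $H$ at the corners of $B_l$. The function $H$ is continuous from above, being a locally uniform limit of such functions. So these alternating sums tend to $0$ as $x\downarrow1$. This proves (T).

**(c)** If (M) holds with $\gamma<1$, then (2) and (3) give the integrable majorant $C(\min w)^{-\gamma'}$, with $\gamma<\gamma'<1$. Thus (J) holds in either case. By (F), where $a'=a$ by (7), the integral in (7) for a probability density $\varphi$ is asymptotic to a positive multiple of $Z(t)/U(t)$. So $Z/U$ converges, which gives statement 1.

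**(d)** Here $a=\sum_ia_i$. Given $\eta\in(0,1)$, choose $\delta\le\min(\eta,1/8)$ as in the hypothesis for all $i$, and put $\lambda=1+\delta^2$. The implied constants below do not depend on $\eta$ or $\delta$.

For $1\le x\le\lambda$, the events
$$F_i=\{X_i>(1-\delta)t,\ t<S\le xt\}$$
are disjoint, because $2(1-\delta)>\lambda$. Fix $i$ and put $B(v)=P((1-\delta)t<X_i\le v<S)$ for $t\le v\le\lambda t$. Then
$$P(F_i)=P(t<X_i\le xt)+B(t)-B(xt),$$
and the hypothesis gives
$$B(v)=(1+O(\eta))\int_{((1-\delta)t,v]}G_t(v-s)\,P(X_i\in ds).$$

For large $t$, the law of $X_i$ and the measure $\alpha a_is^{-\alpha-1}ds$ differ by $O(\delta U(t))$ on every subinterval of $[(1-\delta)t,\lambda t]$, by (J). The integrand is monotone in $s$ with values in $[0,1]$, so it is a mixture of indicators of intervals. We may therefore replace the first measure by the second at a cost of $O(\delta U(t))$. Using $\int_0^tG_t=O(tA(t))$, we find
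$$B(v)=\alpha a_it^{-\alpha-1}\int_0^{v-(1-\delta)t}G_t(y)\,dy+O(\eta U(t)).$$

Since $G_t$ is nonincreasing, $\int_{\delta t}^{\delta t+\delta^2t}G_t\le\delta\int_0^{\delta t}G_t$. Hence $B(t)-B(xt)=O(\eta U(t))$. Summing over $i$ gives
$$P(t<S\le xt)\ge at^{-\alpha}(1-x^{-\alpha})-C\eta U(t),$$
which is (T). ∎

## 6. Optimality, and proof of Theorem C

Given $\Phi$, define a probability measure $P_0$ by
$$P_0(|x|>r,\ x/|x|\in B)=\Phi(B)\,(r^{-\alpha}+U(r)),\qquad r\ge r_0,$$
with $r_0$ large and the remaining mass at the origin. Since $U$ decreases, $P_0\ge\nu$ on $\{|x|>r_0\}$.

Put $q_x(w)=\max_iw_i/x_i$. For large $t$,
$$P_0([0,tx]^c)=\int\big((q_x/t)^\alpha+U(t/q_x)\big)\,d\Phi,$$
where $U(\infty)=0$. Since $U$ has negative index, $U(t/q)/U(t)\to q^\gamma$ uniformly for bounded $q\ge0$. Thus $P_0$ satisfies (M) with $H(x)=\int q_x^\gamma\,d\Phi$.

For this $H$ we have $b_i=\int w_i^\gamma\,d\Phi>0$. Every law satisfying (M) with this $H$ therefore has 2RV marginals.

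**Lemma 4 (perturbation).** Let $t_{n+1}\ge4t_n>0$. Let $\sigma_n$ be a signed measure of total mass zero, carried by $\{t_n/2<|x|<2t_n\}$, such that
$$\sigma_n\ge-\nu,\qquad|\sigma_n([0,x])|\le C2^{-n}U(\min x)\quad\text{whenever }0<\min x<2t_n,$$
with $C$ independent of $n$. Then there is a law satisfying (M), with the same $\nu$ and $H$ as $P_0$, for which
$$Z(t_n)=aU(t_n)+\sigma_n(|x|>t_n)\qquad\text{for all large }n.$$

*Proof.* Put $P=P_0+\sum_{t_n\ge2r_0}\sigma_n$. The shells are disjoint and $P_0\ge\nu$ on them. The series therefore converges in total variation, and $P$ is a probability measure.

We have $\sigma_n([0,x])=0$ when $\min x\ge2t_n$. So the total change in the probability of $[0,x]$ is at most
$$CU(\min x)\sum_{2t_n>\min x}2^{-n}=o(U(\min x))\qquad(\min x\to\infty).$$
This preserves (M) and $H$. Finally, each shell other than the $n$th lies entirely on one side of $|x|=t_n$, so it does not contribute to $Z(t_n)$. ∎

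In each construction below, $t=t_n$, and constants do not depend on $n$. The standard basis vectors are denoted by $e_i$.

### 6.1 Optimality in Theorem A(1)

Enlarge $\omega$ to a gauge with $\omega\ge A/\varepsilon$ eventually. Choose $t_{n+1}\ge4t_n$ with $\omega(t_n)\le4^{-n}$ and $\varepsilon(t_n)\le1/(8d)$. Write $\varepsilon=\varepsilon(t_n)$ and $h=t\varepsilon$. Define
$$g_n(y)=2^{-n}h^{-d}U(\min y)\,1\{t-h<|y|\le t,\ \min y\ge h\},$$
and let $\sigma_n$ be its $d$-fold mixed difference:
$$\sigma_n(dx)=\sum_{I\subset\{1,\dots,d\}}(-1)^{\#I}g_n(x-he_I)\,dx,\qquad e_I=\sum_{i\in I}e_i.$$
This measure has total mass zero and is carried by the required shell.

We use two elementary facts. First, under Lebesgue measure $dw$ on $\Delta$, the variable $\min w$ has a density proportional to $(1-d\cdot m)^{d-2}$ for $0\le m\le1/d$. Second, (1) and the bound $U(s/2)\le CU(s)$ give
$$\int_{\varepsilon/2}^1U(tm)\,dm\asymp\int_{2\varepsilon}^{1/(2d)}U(tm)\,dm\asymp t^{-\alpha}\varepsilon^d.\tag{8}$$

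*Effect on orthants.* The alternating sum factorizes:
$$\sigma_n([0,x])=\int g_n(y)\prod_i1\{x_i-h<y_i\le x_i\}\,dy.$$
This vanishes if some $x_i=\infty$. Where the integrand is nonzero, $\min x\le\min y+h\le2\min y$. The cube has volume $h^d$, so $|\sigma_n([0,x])|\le C2^{-n}U(\min x)$.

*Effect on the half-space.* Every translate with $I\ne\emptyset$ is carried by $\{|x|>t\}$, while $g_n$ itself is carried by $\{|x|\le t\}$. Hence $\sigma_n(|x|>t)=-\int g_n$. In polar coordinates, (8) gives
$$\int g_n\ge c\,2^{-n}h^{1-d}t^{d-1}\int_{2\varepsilon}^{1/(2d)}U(tm)\,dm\ge c\,2^{-n}t^{-\alpha}\varepsilon.\tag{9}$$

*Choice of $\nu$.* Let $x=y+he_I$ with $g_n(y)>0$, and let $w=x/|x|$. Then $\min w\ge\varepsilon/2$ and $\min y\ge t\min w/4$. So the density of $|\sigma_n|$ is at most $C|x|^{-\alpha-d}\phi_n(w)$, where
$$\phi_n(w)=2^{-n}\varepsilon^{-d}t^\alpha U(t\min w)\,1\{\min w\ge\varepsilon/2\}.$$
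By (8), $\int\phi_n\,dw\le C2^{-n}$. Hence $\Phi(dw)=C_1\sum_n\phi_n(w)\,dw$ is a finite, nonzero, symmetric measure. Its tail measure has density $\alpha C_1|x|^{-\alpha-d}\sum_n\phi_n(w)$. For $C_1$ large, it dominates every $|\sigma_n|$.

Lemma 4 now gives an exchangeable law satisfying (M). By (9) and the choice of $t_n$,
$$\frac{t_n^\alpha|Z(t_n)|}{\omega(t_n)\varepsilon(t_n)}\ge c\,2^n-a\to\infty.$$
By (6), $(D-K)/(\omega\varepsilon)$ is unbounded as $t\to\infty$.

### 6.2 Mass on a face, and optimality in Theorem A(2)

Suppose that $\Phi(w_j=0)>0$ for some $j$. This includes every $\nu$ carried by the axes.

Enlarge $\omega$ to a gauge with $\omega\ge A/\varepsilon_0$ eventually. Choose $t_{n+1}\ge4t_n$ with $\omega(t_n)\le4^{-n}$ and $\varepsilon_0(t_n)<1/2$. Put $h=t\varepsilon_0(t)$, and let $g_n$ be the restriction of $2^{-n}\nu$ to $\{y_j=0,\ t-h<|y|\le t\}$. Its mass is of exact order
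$$2^{-n}t^{-\alpha}\varepsilon_0(t)=2^{-n}U(h).$$
Let $\sigma_n$ be the translate of $g_n$ by $he_j$, minus $g_n$.

If $x_j\ge h$, then $\sigma_n([0,x])=0$. Otherwise $\min x<h$, and
$$|\sigma_n([0,x])|\le C2^{-n}U(h)\le C2^{-n}U(\min x).$$
Also, $\sigma_n(|x|>t)$ equals the mass of $g_n$. Lemma 4 and (6) give a law with $\limsup|D-K|/(\omega\varepsilon_0)=\infty$. In particular, $D-K$ is not $O(A)$ for this law.

### 6.3 Optimality in Theorem A(3)

Take $\Phi=\sum_i\delta_{e_i}$, and write a vector with law $P_0$ as $X^0=Re_J$. For large $t$ we have $P(R>t)=d\,t^{-\alpha}(1+A(t))$, so its sum is 2RV. By Lemma 1 and (5),
$$(D-K)/A\to\frac K\alpha\big(d^{-\tau/\alpha}-1\big)\ne0.$$
This settles the case $\gamma\le1$.

If $\gamma>1$, choose $s$ with $\max(0,1-\tau)<s<\alpha/\gamma$, and put
$$X=Re_J+R^s\sum_{i\ne J}e_i.$$
The probability of $[0,x]$ changes by at most $P(R^s>\min x)=o(U(\min x))$. Thus (M) holds with the same $H$. Now $S=R+(d-1)R^s$ and $A(t)=o(t^{s-1})$, so
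$$P(S>t)=d\,t^{-\alpha}\big(1+(\alpha(d-1)+o(1))\,t^{s-1}\big).$$
Hence $S$ is 2RV, and $D-K\asymp t^{s-1}$ by Lemma 1 and (5). As $s\uparrow\alpha/\gamma$, the exponent $1-s$ decreases to $\tau/\gamma$. This completes the proof of Theorem A. ∎

### 6.4 Proof of Theorem C

Theorem B(b) gives $3\Rightarrow2$, and $2\Rightarrow1$ is immediate.

Suppose that 3 fails. If $\Phi$ charges a face, then 1 fails by Section 6.2. Otherwise $\Phi$ has infinite support, so for some $j$ its image under $w\mapsto w_j$ has infinite support.

For each $n$, choose $4^n$ disjoint compact intervals $T_l\subset[0,1]$ with $\Phi(w_j\in T_l)>0$. Let $\zeta_n>0$ be the smallest distance between them. Put $h=\zeta_nt/4$ and
$$B_l=\{t-h<|y|\le t,\ y_j/|y|\in T_l\}.$$
For fixed $n$, the quantity $t^\alpha\nu(B_l)$ is positive and independent of $t$. Since $A\to0$, we can choose $t=t_n\ge4t_{n-1}$ with $\nu(B_l)\ge2^{-n}U(t)$ for every $l$.

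Let $g_n\le\nu$ be carried by $\bigcup_lB_l$ and give mass $2^{-n}U(t)$ to each $B_l$. Let $\sigma_n$ be its translate by $he_j$, minus $g_n$.

Points of different sets $B_l$ have $j$th coordinates at least $\zeta_nt-h=3h$ apart. A strip $\{x_j-h<y_j\le x_j\}$ therefore meets at most one $B_l$. For $\min x<2t$, this gives
$$|\sigma_n([0,x])|\le g_n(x_j-h<y_j\le x_j)\le2^{-n}U(t)\le C2^{-n}U(\min x).$$
On the other hand, all $4^n$ pieces cross the hyperplane $|x|=t$, so $\sigma_n(|x|>t)=2^nU(t)$.

Lemma 4 gives a law satisfying (M) with $Z(t_n)/U(t_n)=a+2^n$ for large $n$. By (6), $D-K$ is not $O(A)$. So 1 fails. ∎
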